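# The Hodge-theoretic Atiyah formula without mixed Hodge modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cappell, Libgober, Maxim and Shaneson expressed the $\chi_y$-genus and the Hirzebruch class of a family of algebraic varieties in terms of its Hodge bundles. When the fibres may be singular or non-compact, the known proofs rest on Saito's theory. We prove the general formulas from a single Hodge-theoretic fact, Deligne's degeneration theorem with constant coefficients. The main step is a dimension count on the cone over the base.

## 1. The theorem and its known proofs

All varieties are over $\mathbb C$. With $F$ denoting Deligne's Hodge filtration, put
$$\chi_y(E)=\sum_{i,p}(-1)^i\dim \mathrm{Gr}^p_FH^i(E,\mathbb C)\,(-y)^p .$$
For smooth $B$, put $\lambda_y(\Omega^1_B)=\sum_p[\Omega^p_B]y^p$ and $\widetilde T^*_y(T_B)=\mathrm{ch}(\lambda_y(\Omega^1_B))\,\mathrm{td}(T_B)$. The homology Hirzebruch class $\widetilde T_{y*}(E)$ of an arbitrary variety is recalled in §2.

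Let $f:E\to B$ be a morphism, with $B$ smooth of pure dimension $n$. **Assume that all the sheaves $R^if_*\mathbb C$ are locally constant.** The Hodge filtration $\mathcal F$ of $\mathcal H_i=R^if_*\mathbb C\otimes\mathcal O_B^{an}$ is the filtration by subbundles that equals Deligne's filtration of $H^i(E_b)$ for general $b\in B$. It is unique by continuity. Its existence, and its algebraicity, will come out of the proof. Put
$$\chi_y(f)=\sum_{i,p}(-1)^i[\mathrm{Gr}^p_{\mathcal F}\mathcal H_i]\,(-y)^p .$$

**Theorem** (Cappell–Libgober–Maxim–Shaneson).

1. *If $B$ is complete, then $\displaystyle\chi_y(E)=\int_B \mathrm{ch}(\chi_y(f))\,\widetilde T^*_y(T_B)$.*
2. *If $f$ is proper, then $f_*\widetilde T_{y*}(E)=\mathrm{ch}(\chi_y(f))\cap\widetilde T_{y*}(B)$.*

This contains all four forms of the Atiyah formula in [CLMS]: Theorems 4.1 and 5.6 for smooth families, and Theorems 4.7 and 5.10 in general. We do not need their projectivity or quasi-projectivity hypotheses.

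**Known proofs.** When $f$ is smooth and proper, Schürmann observed that the theorem is immediate ([CLMS, §5], [Sch, §3.3]). One has $\lambda_y(\Omega^1_E)=\lambda_y(\Omega^1_{E/B})\,f^*\lambda_y(\Omega^1_B)$ and $R^qf_*\Omega^p_{E/B}=\mathrm{Gr}^p_{\mathcal F}\mathcal H_{p+q}$. The projection formula gives
$$f_*\lambda_y(\Omega^1_E)=\chi_y(f)\,\lambda_y(\Omega^1_B),\tag{1}$$
and Riemann–Roch finishes the proof. I do not claim to shorten this special case.

The difficulty lies in the general statement. Its hypothesis is purely topological, and a resolution of $E$ need not be smooth over $B$. The proofs I know, in [CLMS] and [Sch, §5] (see also [MS]), use mixed Hodge modules [Sa1, Sa2]. For example, the proof of part 1 in [CLMS] needs:

- the admissibility of geometric variations of mixed Hodge structure;
- Hodge theory with coefficients in admissible variations;
- the compatibility of the Leray spectral sequence with these Hodge structures;
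- the agreement of Saito's Hodge structures with Deligne's.

**What is new.** The proof below uses none of these results, and no theory of variations of Hodge structure, limit Hodge structures or nearby cycles. They are replaced by the Proposition in §3. Its statement is a special case of Saito's strictness and Cohen–Macaulay theorems. Its direct proof, which I have not found in the literature, is the contribution of this paper. The idea is that a certain complex over a polynomial ring has zero differential at one point by Deligne's theorem, and a connection then forces the differential to vanish everywhere.

**Borrowed ideas.** Filtered direct images are due to Laumon [L] and Saito. Applying degeneration to a branched cover is the method of Esnault and Viehweg [EV]. Twisted de Rham complexes on a cone go back to Dwork. Step 2 below is a homogeneous analogue of the Barannikov–Kontsevich theorem, which Sabbah [Sab] derived from Saito's strictness. We argue in the opposite direction.

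## 2. Classical inputs

A *log diagram over $B$* is a finite semi-simplicial smooth variety $X=(X_k)_{0\le k\le r}$, with a proper augmentation $g:X\to B$ and simple normal crossing divisors $D_k\subset X_k$, such that the face maps preserve the complements $X_k\setminus D_k$. Direct images and hypercohomology on $X$ mean those of the total complex. Our constructions commute with face maps, so we write them as for a single pair $(X,D)$.

Besides Bertini, GAGA, Riemann–Roch and standard sheaf theory and commutative algebra, we use three facts.

**(A) Resolution** ([GNPP, Exposé I], [PS, Ch. 5]). Every variety $E$ has a finite semi-simplicial resolution $\epsilon:E_\bullet\to E$. This means that each $E_k$ is smooth and is proper over $E$, and that $\mathbb C_E\simeq R\epsilon_*\mathbb C$.

Given $E\to B$, we can write $E_\bullet=X\setminus D$ for a log diagram over $B$. Likewise, a log diagram over $B$ extends over any variety containing $B$ as an open subset. Both statements follow by induction on $k$: compactify, take the closure of the graph of the face maps, and apply Hironaka's theorem.

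The Hirzebruch class is
$$\widetilde T_{y*}(E)=\sum_k(-1)^k\epsilon_{k*}\big(\widetilde T_y^*(T_{E_k})\cap[E_k]\big).$$
This is its description by the Du Bois complex. The equivalence of the various definitions is shown in [BSY].

**(B) Deligne's theorem** ([D2, §§3.1–3.2], [D3, §§8.1–8.2]). The analytic complex $\Omega_X^\bullet(\log D)$ is quasi-isomorphic to the derived direct image of $\mathbb C_{X\setminus D}$. If all $X_k$ are complete, the hypercohomology spectral sequence of the filtration $\Omega_X^{\ge p}(\log D)$ degenerates at $E_1$. If moreover $X\setminus D$ resolves $E$, the resulting filtration is the Hodge filtration of $H^*(E,\mathbb C)$.

**(C) Two facts on connections** (see [HTT]). First, a coherent sheaf with a connection on a smooth variety is locally free.

Second, let $\mathcal N$ be a bounded complex of analytic right $\mathcal D$-modules with holonomic cohomology. If its de Rham complex $\mathcal N\otimes^L_{\mathcal D}\mathcal O$ vanishes, then $\mathcal N=0$. Indeed, near a general point of the support, Kashiwara's equivalence identifies each cohomology module with the direct image of a flat bundle on the support. The de Rham complexes of these modules are local systems placed in one common degree, so they cannot cancel.

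## 3. The key proposition

Let $g:(X,D)\to B$ be any log diagram, with $B$ smooth of pure dimension $n$. Define a complex of right $g^{-1}\mathcal D_B$-modules by
$$\mathcal K_g^j=\Omega_X^j(\log D)\otimes_{g^{-1}\mathcal O_B}g^{-1}\mathcal D_B,\qquad
\alpha\otimes \tau\mapsto d\alpha\otimes \tau+\sum_\nu dx_\nu\wedge\alpha\otimes\partial_\nu \tau,$$
where the $x_\nu$ are local coordinates on $B$. Let $F^p\mathcal K_g^j$ be the part where $\tau$ has order at most $j-p$. Then
$$\mathrm{gr}^p\mathcal K_g^j=\Omega^j_X(\log D)\otimes g^*\mathrm{Sym}^{j-p}T_B.\tag{2}$$
For $g=\mathrm{id}$ and $D=\emptyset$ this is the Koszul complex. So $\mathcal K_{\mathrm{id}}$ is a filtered resolution of $\omega_B[-n]$, placed in filtration degree $n$.

Write $M$, $F^pM$ and $\mathrm{gr}^pM$ for the images of $\mathcal K_g$, $F^p\mathcal K_g$ and $\mathrm{gr}^p\mathcal K_g$ under $Rg_*$. By (2) and properness, the sheaves $H^i(F^pM)$ are coherent over $\mathcal O_B$, and
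$$G^i=\bigoplus_pH^i(\mathrm{gr}^pM)$$
is coherent over $\mathrm{Sym}\,T_B$. We view $G^i$ as a sheaf on $T^*B$.

**Proposition.**

(a) *All the maps $H^i(F^{p+1}M)\to H^i(F^pM)$ are injective.*

(b) *Each $G^i$ is zero or Cohen–Macaulay of pure dimension $n$.*

**Proof.** The assertions are local on $B$. By generic linear projection, each point has a Zariski neighbourhood with a finite étale map $\pi$ onto an open subset of $\mathbb A^n$. Replacing $g$ by $\pi g$ replaces the sheaves in (a) and (b) by their finite étale direct images, which does not affect either assertion. After extending the diagram by (A), we may therefore assume that $B=\mathbb P^n$, with coordinates $x_0,\dots,x_n$. It suffices to prove the assertions over $\mathbb A^n=\{x_0\ne0\}$.

### Step 1. A complex on the cone

Let $Y=X\times_{\mathbb P^n}(\mathbb A^{n+1}\setminus0)$, a $\mathbb G_m$-bundle over $X$. The $x_\nu$ are functions of weight $1$ on $Y$. Let $A^j_m$ be the sheaf on $X$ of $j$-forms of weight $m$ on $Y$ with logarithmic poles along the preimage of $D$. Put $A_+=\bigoplus_{m\ge1}A_m^\bullet$ and
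$$C=A_+[\xi_0,\dots,\xi_n,\hbar],\qquad \delta=\hbar\, d+\sum_\nu\xi_\nu\,dx_\nu\wedge .$$
Give $A^j_m$ the internal degree $m-2j$, and put $\deg\xi_\nu=1$ and $\deg\hbar=2$. Internal degrees are bounded below, and $\delta$ preserves them.

The operators
$$\hat x_\nu=x_\nu+\hbar\,\partial/\partial\xi_\nu$$
commute with $\delta$, because $[\delta,x_\nu]=\hbar\,dx_\nu\wedge$ and $[\delta,\partial/\partial\xi_\nu]=-dx_\nu\wedge$.

Choose a general quadric $h=\frac12\sum a_\nu x_\nu^2$. These quadrics have no base points. By Bertini, $h$ cuts out a smooth, possibly empty, divisor $\Delta$ on $X$ such that $D+\Delta$ has simple normal crossings. Put
$$\eta_\nu=\xi_\nu-a_\nu\hat x_\nu .$$
Then
$$[\eta_\mu,\eta_\nu]=0,\qquad[\hat x_\nu,\eta_\nu]=\hbar,\qquad [\hat x_\mu,\eta_\nu]=0\quad(\mu\ne\nu).\tag{3}$$
So $C$ is a complex of graded modules over the polynomial ring $S=\mathbb C[\eta_0,\dots,\eta_n,\hbar]$.

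The map $A_+\otimes S\to C$ is bijective, as one sees from leading terms in $\xi$. For $\alpha\in A_+$ we have $\xi_\nu\alpha=\eta_\nu\alpha+a_\nu x_\nu\alpha$. Hence the fibre of $C$ at $(\eta,\hbar)=(0,c)$ is
$$C_c=(A_+,\ c\,d+dh\wedge).$$

### Step 2. The fibres $C_0$ and $C_1$ have hypercohomology of the same finite dimension

Locally on $X$, let $t$ be a fibre coordinate on $Y$. Then
$$A^j_m=t^m\Lambda^j\mathcal A,\qquad \mathcal A=\Omega_X^1(\log D)\oplus\mathcal O_X\,dt/t .$$
Write $h=t^2u$, so that $u$ is an equation of $\Delta$. Then $dh=t^2\sigma$ with $\sigma=du+2u\,dt/t$. The section $\sigma$ of $\mathcal A$ vanishes nowhere, since $D+\Delta$ has normal crossings. Hence $dh\wedge$ is exact on $\bigoplus_{m\in\mathbb Z}A_m^\bullet$.

This operator raises weights by $2$. So the cohomology sheaves of $C_0$ lie in weights $1$ and $2$, where they form the subsheaf
$$Z=(A^\bullet_{-1}\oplus A^\bullet_0)\wedge dh\subset A_+ .$$
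This subsheaf is stable under $d$. The inclusion $(Z,c\,d)\to C_c$ is a quasi-isomorphism for $c=0$, as just shown. It is then one for every $c$: filter by internal degree, which is bounded below, preserved by $dh\wedge$ and lowered by $d$.

Let $\rho:X'\to X$ be the double cover given locally by $z^2=u$, and let $D'=\rho^{-1}(D\cup\Delta)$. This is a log diagram with complete terms. Setting $z=1/t$ identifies $X'\setminus\rho^{-1}\Delta$ with $\{h=1\}\subset Y$.

Restriction to $\{h=1\}$ kills $\sigma$ and sends $dt/t$ to $-du/2u$. It thus identifies $\mathcal A/\mathcal O_X\sigma$ with $\Omega^1_X(\log(D+\Delta))$, whose pullback to $X'$ is $\Omega^1_{X'}(\log D')$. Since $\rho_*\mathcal O_{X'}=\mathcal O_X\oplus z\mathcal O_X$, we get an isomorphism
$$Z\xrightarrow{\ \sim\ }\rho_*\Omega_{X'}^{\bullet-1}(\log D'),\qquad \alpha\wedge dh\mapsto\alpha|_{h=1}.$$
It commutes with $d$ and with the face maps. The claim of this step is now exactly the degeneration (B) for $(X',D')$.

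### Step 3. The $S$-modules $N^i=\mathbb H^i(X,C)$ are free of finite rank

Take global sections of the Godement resolutions of the sheaves $A^j_m$, $m\ge1$, on all $X_k$, and let $V$ be their direct sum. By functoriality, $R\Gamma(X,C)$ is represented by a complex
$$P=V[\xi,\hbar]\cong V\otimes S$$
on which the $\hat x_\nu$ act and satisfy (3). Its fibre at $(0,c)$ computes $\mathbb H^*(X,C_c)$. Write $\delta_P$ for its differential, and $\bar\delta$ for the induced differential on $V=P/(\eta,\hbar)P$.

Choose a homogeneous splitting $V=V_0\oplus V_1\oplus\bar\delta V_1$ with $\ker\bar\delta=V_0\oplus\bar\delta V_1$. Since internal degrees are bounded below, the graded Nakayama lemma gives
$$P=(V_0\oplus V_1\oplus\delta_PV_1)\otimes S.$$
The last two summands form a contractible subcomplex. Let $Q\cong V_0\otimes S$ be the quotient complex. It has the same cohomology as $P$, also after any base change. Its total rank is $\dim\mathbb H^*(X,C_0)$, which is finite. We show that its differential $\delta_Q$ is zero.

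*At the point $(0,1)$.* By Step 2, the cohomology of this fibre of $Q$ has dimension equal to the total rank of $Q$. So $\delta_Q(0,1)=0$.

*On the hyperplane $\hbar=1$.* The cohomology modules of $Q/(\hbar-1)$ are finitely generated over $\mathbb C[\eta]$. They are also those of $P/(\hbar-1)$, so by (3) the operators $\hat x_\nu$ define a connection on them. By (C) they are locally free. A bounded complex of vector bundles with locally free cohomology has differentials of constant rank. So $\delta_Q(\eta,1)=0$ for all $\eta$.

*Everywhere.* The entries of $\delta_Q$ are weighted homogeneous polynomials that vanish on $\hbar=1$. So they are zero.

Thus $N^i=Q^i$ is free of finite rank.

### Step 4. Return to the base

Let $W=\{x_0\ne0\}\subset\mathbb A^{n+1}$, and let $\tilde g:Y_W\to W$ be the log diagram obtained from $g$ by base change. Consider the Rees complex $\bigoplus_p\hbar^{-p}F^p\mathcal K_{\tilde g}$, on which $\hbar$ acts by the inclusions $F^{p+1}\subset F^p$. Its direct image under the affine map $Y_W\to X$ is $C[x_0^{-1}]$. To see this, put $\xi_\nu=\hbar\partial_\nu$ and multiply $j$-forms by $\hbar^{-j}$.

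Inverting $x_0$ on $C$ is the same as inverting $\hat x_0$, because their difference is locally nilpotent and commutes with both. Hypercohomology commutes with direct limits, and $W$ is affine. Therefore
$$N^i[\hat x_0^{-1}]=\bigoplus_p\Gamma\big(W,H^i(F^pM_{\tilde g})\big).$$
By Step 3, $\hbar$ acts injectively on $N^i$, hence on this localization. This is (a) for $\tilde g$.

Step 3 also gives $\mathbb H^i(X,C/\hbar C)=N^i/\hbar N^i$. This $\mathbb C[x,\xi]$-module is free of finite rank over the subring $\mathbb C[\eta]$. So it is zero or Cohen–Macaulay of pure dimension $n+1$. Inverting $x_0$ gives (b) for $\tilde g$.

Finally, $W=\mathbb A^n\times\mathbb G_m$ and $\tilde g=g|_{\mathbb A^n}\times\mathrm{id}$. So $\mathcal K_{\tilde g}=\mathcal K_g\boxtimes\mathcal K_{\mathrm{id}}$, which is filtered quasi-isomorphic to $\mathcal K_g\boxtimes\omega_{\mathbb G_m}[-1]$. Hence
$$H^{i+1}(F^{p+1}M_{\tilde g})=H^i(F^pM_g)\boxtimes\omega_{\mathbb G_m},\qquad G^{i+1}_{\tilde g}=G^i_g\boxtimes\omega_{\mathbb G_m},$$
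where the last factor is supported on the zero section of $T^*\mathbb G_m$. So (a) and (b) hold for $g$ over $\mathbb A^n$. ∎

## 4. Proof of the theorem

By (A), choose a log diagram $g:(X,D)\to B$ such that $X\setminus D$ resolves $E$ over $B$. We identify the cohomology of $\mathrm{gr}\,M$ with the Hodge bundles, and then take Euler characteristics.

### The underlying bundles

By the Proposition, the sheaves $H^i(F^pM)$ form a good filtration of $H^i(M)$ with associated graded $G^i$, and $H^i(M)$ is holonomic. By GAGA, applied to (2), the analytic version $M^{an}$ of $M$ has cohomology $H^i(M)^{an}$.

Work in the analytic topology, and put $L=Rf_*\mathbb C$. By (A) and (B), $L\simeq Rg_*\Omega_X^\bullet(\log D)$. The wedge product
$$\Omega_X^\bullet(\log D)\otimes_{\mathbb C}g^{-1}\mathcal K_{\mathrm{id}}\to\mathcal K_g,\qquad \alpha\otimes(\beta\otimes\tau)\mapsto(\alpha\wedge g^*\beta)\otimes\tau,$$
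induces a $\mathcal D_B$-linear morphism
$$\theta:L\otimes_{\mathbb C}\mathcal K_{\mathrm{id}}\to M^{an}.$$
The source has cohomology $R^if_*\mathbb C\otimes_{\mathbb C}\omega_B$ in degree $i+n$. This is holonomic because $R^if_*\mathbb C$ is a local system.

Apply $\otimes^L_{\mathcal D_B}\mathcal O_B$. By the projection formula, $\theta$ becomes the product map $L\otimes_{\mathbb C}\Omega_B^\bullet\to L$, which is an isomorphism by the Poincaré lemma. By (C), applied to its cone, $\theta$ is an isomorphism. Thus
$$H^{i+n}(M)^{an}\cong\mathcal H_i\otimes\omega_B.\tag{4}$$

### The filtration

By (4), the characteristic variety $\operatorname{supp}G^{i+n}$ lies in the zero section. So $G^{i+n}$ is coherent over $\mathcal O_B$. It is zero or Cohen–Macaulay of pure dimension $n$, and $B$ is smooth, so it is locally free. Hence there is a finite filtration $\mathcal F$ of $\mathcal H_i$ by algebraic subbundles such that
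$$H^{i+n}(F^{p+n}M)=\mathcal F^p\otimes\omega_B,\qquad H^{i+n}(\mathrm{gr}^{p+n}M)=\mathrm{Gr}^p_{\mathcal F}\mathcal H_i\otimes\omega_B.\tag{5}$$

To see that $\mathcal F$ is the Hodge filtration, restrict to a dense open subset of $B$ over which all $X_k$, and all intersections of components of $D_k$, are smooth. There, $\alpha\otimes\beta\mapsto(\alpha\wedge g^*\beta)\otimes1$ defines maps
$$\Omega_{X/B}^{\ge p}(\log D)\otimes_{g^{-1}\mathcal O_B} g^{-1}\omega_B[-n]\to F^{p+n}\mathcal K_g .$$
These are quasi-isomorphisms, because $\mathrm{gr}\,\mathcal K_g$ is locally the tensor product of $\bigoplus_j\Omega^j_{X/B}(\log D)[-j]$ with the Koszul complex $g^*\mathrm{gr}\,\mathcal K_{\mathrm{id}}$.

These maps are given by the same formula as $\theta$. So on this open set $\mathcal F^p=R^ig_*\Omega^{\ge p}_{X/B}(\log D)$, under the usual comparison of Betti and relative de Rham cohomology. All these sheaves are locally free, so they commute with passage to a fibre. By proper base change, $X_b\setminus D_b$ resolves $E_b$. Hence the fibre of $\mathcal F^p$ at $b$ is $F^pH^i(E_b)$, as required.

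### Euler characteristics

In $K_0(B)((y^{-1}))$ put
$$\kappa=\sum_j[Rg_*\Omega_X^j(\log D)]\,y^j,\qquad \Sigma=\sum_{l\ge0}[\mathrm{Sym}^lT_B]\,(-y)^{-l}.$$
Compute $\sum_p[\mathrm{gr}^pM](-y)^p$ once from the terms (2) and once from the cohomology (5). This gives
$$\kappa\,\Sigma=\chi_y(f)\,[\omega_B]\,y^n .$$
For $f=\mathrm{id}$ the same identity reads $\lambda_y(\Omega_B^1)\,\Sigma=[\omega_B]y^n$. Since $\Sigma$ is a unit, we obtain the general form of (1):
$$\kappa=\chi_y(f)\,\lambda_y(\Omega_B^1)\qquad\text{in }K_0(B)[y].\tag{6}$$

If $B$ is complete, so are the $X_k$, and (B) gives
$$\chi_y(E)=\sum_j\chi\big(X,\Omega^j_X(\log D)\big)y^j=\chi(B,\kappa).$$
Hirzebruch–Riemann–Roch, applied to (6), proves part 1.

If $f$ is proper, take $X=E_\bullet$ and $D=\emptyset$. Grothendieck–Riemann–Roch for the maps $E_k\to B$ gives
$$f_*\widetilde T_{y*}(E)=\mathrm{ch}(\kappa)\,\mathrm{td}(T_B)\cap[B].$$
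Substituting (6) proves part 2. ∎

**Remark.** In [CLMS] the theorem is deduced from a Meyer-type formula for abstract admissible variations. The argument above bypasses that formula and does not reprove it.
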